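# Integral and motivic characteristic classes for orthogonal similitude groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holla and Nitsure computed the mod 2 cohomology ring of $BGO_{2n}(\mathbb C)$. We compute the integral cohomology ring by generators and relations. We also compute the integral and mod 2 motivic cohomology rings over every field of characteristic different from 2. Finally, we determine the integral cohomology, mod 2 cohomology and Chow ring for the identity component $GSO_{2n}(\mathbb C)$. The torsion in singular cohomology has exponent 2 for $GO_{2n}$, but exponent exactly $2^{n-1}$ for $GSO_{2n}$.

## 1. Introduction

The stack $X=BGO_{2n}$ classifies triples $(E,L,b)$, where $E$ is a vector bundle of rank $2n$ and $b$ is a nondegenerate symmetric form on $E$ with values in a line bundle $L$. The complement of the zero section of $L$ is $\pi:Y=BO_{2n}\to X$. Put $\lambda=c_1(L)$, $c_i=c_i(E)$, and
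$$P=\mathbb Z[\lambda,c_2,c_4,\dots,c_{2n}],\qquad P_0=\mathbb Z[c_2,c_4,\dots,c_{2n}],\qquad R=P_0/2 .$$
We write $\kappa$ for $\pi^*$ followed by reduction mod 2. For the identity components we write $\pi:Y^+=BSO_{2n}\to X^+=BGSO_{2n}$.

### Previously known results

* Holla and Nitsure [HN] computed $H^*(X;\mathbb F_2)$ over $\mathbb C$.
* Bhaumik extended this to mod 2 étale cohomology over algebraically closed fields [Bh1]. He also computed the Chow ring of $X$ over any field of characteristic $\ne2$ [Bh2].
* Ottem and Rennemo [OR, Proposition 3.1] computed $H^i(BGSO_4;\mathbb Z)$ for $i\le3$ and showed that the torsion class in degree 3 has nonzero square mod 2. Scavia and Suzuki [SS, §8] study degree 4.
* For the isometry groups $O_m$ and $SO_m$, the integral cohomology is due to Brown [Br] and Feshbach [Fe], and the Chow ring of $BSO_{2n}$ to Field [Fi]. Their mod 2 motivic cohomology over $\mathbb C$ is due to Yagita [Ya] and Harada–Nakada [HaN].

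To my knowledge, Theorems 1–3 and Corollary 4 below are new apart from these special cases.

### Integral cohomology of $BGO_{2n}(\mathbb C)$

Let $C=H^*(Y;\mathbb F_2)=\mathbb F_2[w_1,\dots,w_{2n}]$, so that $\kappa(c_j)=w_j^2$. Set $w_0=1$, and $w_j=0$ for $j<0$ or $j>2n$. The ring $C$ has commuting square-zero derivations
$$s(w_j)=(j+1)w_{j-1},\qquad \beta(w_j)=w_1w_j+(j+1)w_{j+1}.$$
Here $s$ is the operator of [HN] and $\beta=Sq^1$. Put
$$D=\beta s,\qquad w_I=\prod_{i\in I}w_i,\qquad g_{ij}=\sum_{r=0}^{i-1}w_{2r}\,w_{2(i+j-1-r)} .$$

**Theorem 1.** *Let $n\ge1$. Then $H^*(X;\mathbb Z)=P\oplus\mathrm{Tors}$. The torsion ideal is killed by $2$ and $\lambda$, and $\kappa$ maps it isomorphically onto $DC$.*

*As a commutative $P$-algebra, $H^*(X;\mathbb Z)$ has generators $o_i$ of degree $4i-2$ for $1\le i\le n$, and $\theta_I$ of degree $\sum_{i\in I}i$ for $I\subset\{1,\dots,2n\}$. A complete set of relations is*
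$$2o_i=\lambda o_i=2\theta_I=\lambda\theta_I=0,$$
$$[1]=[sw_I]=[\beta w_I]=0,\qquad \theta_I\theta_J=[w_I\,Dw_J],\qquad o_i=[g_{ii}].$$
*Here, for $f=\sum_I f_I(w_1^2,w_2^2,\dots,w_{2n}^2)\,w_I\in C$, we put $[f]=\sum_I f_I(o_1,c_2,o_2,c_4,\dots,o_n,c_{2n})\,\theta_I$.*

### Motivic cohomology of $BGO_{2n}$

Let $k$ be any field of characteristic $\ne2$. Put $M_{\mathbb Z}=H^{*,*}(k;\mathbb Z)$ and $M=H^{*,*}(k;\mathbb Z/2)$, with the usual classes $\tau\in M^{0,1}$ and $\rho=\{-1\}\in M^{1,1}$. Define
$$\Gamma_m=\Big(M[u_1,v_1,\dots,u_m,v_m]\big/(u_i^2+\tau v_i+\rho u_i)\Big)^{S_m},\qquad |u_i|=(1,1),\quad |v_i|=(2,1).$$
In the motivic setting, $C$ denotes $\Gamma_{2n}$. Let $\beta$ be the derivation extending the Bockstein of $M$, with $\beta u_i=v_i$ and $\beta v_i=0$. Let $s$ be the restriction to $C$ of the $M[v_1,\dots,v_{2n}]$-linear operator
$$s(u_I)=\sum_{\emptyset\ne J\subset I}\rho^{|J|-1}u_{I\setminus J},\qquad u_I=\prod_{i\in I}u_i. \tag{1}$$
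Again put $D=\beta s$. Write $e_j$ for the $j$-th elementary symmetric function.

**Theorem 2.** *For $n\geq 1$ there are isomorphisms of bigraded rings*
$$H^{*,*}(X;\mathbb Z/2)\cong(M\otimes P)\oplus sC,\qquad H^{*,*}(X;\mathbb Z)\cong(M_{\mathbb Z}\otimes P)\oplus DC .$$
*In both cases the product is*
$$(f,a)(g,b)=(fg,\ \kappa(f)b+\kappa(g)a+ab),$$
*where $\kappa$ reduces coefficients mod 2, $\kappa(\lambda)=0$ and $\kappa(c_j)=e_j(v_1,\dots,v_{2n})$.*

*Additively, $DC$ is a direct sum of shifted copies of $M$. With $\varphi_r(x)=\prod_{i=1}^r(1-x^i)$, the number of copies shifted by $(p,q)$ is the coefficient of $\xi^p\zeta^q$ in*
$$\frac{\xi}{(1+\xi)(1+\xi\zeta)}\left(\sum_{r=0}^{2n}\frac{(\xi\zeta)^r}{\varphi_r(\xi^2\zeta)\,\varphi_{2n-r}(\xi^2\zeta)}-\frac1{\varphi_n(\xi^4\zeta^2)}\right). \tag{2}$$

The ring of Holla and Nitsure is the specialization $k=\mathbb C$, $\tau=1$ of the first formula. Bhaumik's Chow ring is the part of the second formula in bidegrees $(2q,q)$.

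### The identity component

Now work over $\mathbb C$ and let $n\ge2$. The operators $s,\beta,D$ descend to $C^+=H^*(Y^+;\mathbb F_2)=\mathbb F_2[w_2,\dots,w_{2n}]$. Define $q_0=1,q_1,\dots,q_n\in P$ by the unitriangular system
$$c_{2j}=\sum_{i=0}^j\binom{n-i}{2j-2i}\lambda^{2j-2i}q_i. \tag{3}$$

**Theorem 3.** *There are classes $y\in H^{2n}(X^+;\mathbb Z)$ and $a_i\in H^{2i-1}(X^+;\mathbb Z)$, $2\le i\le n$, such that*
$$H^*(X^+;\mathbb Z)=P\oplus Py\oplus\bigoplus_{i=2}^n\big(P_0/2^{i-1}\big)\,a_i\ \oplus\ \mathfrak t, \tag{4}$$
*where $\mathfrak t$ is an ideal that $\kappa$ maps isomorphically onto $DC^+$. In particular, $\mathbb Z/2^r$ is a direct summand of $H^{2r+1}$ for $1\le r\le n-1$, and the torsion has exponent exactly $2^{n-1}$.*

*As a commutative $P$-algebra, the ring is generated by $y$, the $a_i$, and classes $\theta_I$ of degree $\sum_{i\in I}i$ for $I\subset\{2,4,\dots,2n\}$. A complete set of relations is*
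$$2a_2=0,\qquad 2a_{i+1}=\lambda a_i\ \ (2\le i<n),\qquad \lambda a_n=0, \tag{5}$$
$$y^2=\lambda^ny-\sum_{j=1}^n(-4)^{j-1}\lambda^{2n-2j}q_j, \tag{6}$$
$$ya_i=y\theta_I=2\theta_I=\lambda\theta_I=0,\qquad \theta_I=0\ \text{ if }|I|\le1, \tag{7}$$
$$[sw_I]=[\beta w_I]=0,\qquad\theta_I\theta_J=[w_I\,Dw_J],\qquad a_ia_j=[g_{ij}]. \tag{8}$$
*Here, for $f=\sum_I f_I(w_2^2,w_3,w_4^2,\dots,w_{2n-1},w_{2n}^2)\,w_I\in C^+$, we put $[f]=\sum_If_I(c_2,a_2,c_4,\dots,a_n,c_{2n})\,\theta_I$.*

For example, for the group used in [OR] and [SS] we obtain, with $|a|=3$ and $|y|=4$,
$$H^*(BGSO_4;\mathbb Z)=\frac{\mathbb Z[\lambda,c_2,c_4,y,a]}{\big(2a,\ \lambda a,\ ya,\ y^2-\lambda^2y+\lambda^2c_2-\lambda^4-4c_4\big)} .$$

**Corollary 4.** *Let $n\ge2$.*

*(a) We have $H^*(X^+;\mathbb F_2)=\mathbb F_2[\lambda,\omega,c_4,c_6,\dots,c_{2n}]\oplus\operatorname{Ann}(\lambda)$, where $\pi^*\omega=w_2$. The map $\pi^*$ sends the ideal $\operatorname{Ann}(\lambda)$ isomorphically onto $sC^+$.*

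*(b) The Chow ring $CH^*(X^+)$ is the quotient of $P[y,o_2,\dots,o_n]$ by (6) and the relations $2o_i=\lambda o_i=yo_i=0$. The integral cycle map is injective and sends $o_i$ to $a_i^2$.*

## 2. Standard facts

Motivic cohomology of a smooth quotient stack is defined by finite-dimensional approximation [To, EG2]. In particular, $BG$ means the étale classifying space. We use the following facts.

**(F1)** Motivic cohomology vanishes in negative weights. It has Chern classes, the projective bundle formula and the projection formula. It has localization sequences, compatible with transverse pullback and with change of coefficients. It is homotopy invariant, so $B(U\rtimes G)$ and $BG$ have the same cohomology when $U$ is split unipotent.

**(F2)** If $t$ is the coordinate on $\mathbb G_m$, then
$$H^{*,*}(\mathbb G_m\times\mathcal X)=H^{*,*}(\mathcal X)\oplus\{t\}H^{*,*}(\mathcal X).$$
The localization boundary at $t=0$ extracts the coefficient of $\{t\}$. Also $\{t\}\{-t\}=0$, so $\{t\}^2=\rho\{t\}$ mod 2.

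**(F3)** [Vo, Theorem 6.10] With coefficients $\mathbb Z/2$,
$$H^{*,*}(\mathcal X\times B\mu_2)=H^{*,*}(\mathcal X)[u,v]/(u^2+\tau v+\rho u).$$
Here $u$ is the class of the universal $\mu_2$-torsor, and $v=\beta u$ is the first Chern class of the associated line bundle. Under $B\mu_2=BO_1$, the form $\langle t\rangle$ has $u=\{t\}$ and $v=0$.

We write $\delta$ for the integral Bockstein, whose reduction mod 2 is $\beta$. The Gysin sequence of $L$ is
$$\cdots\to H^{p-2,q-1}(X)\xrightarrow{\lambda}H^{p,q}(X)\xrightarrow{\pi^*}H^{p,q}(Y)\xrightarrow{d}H^{p-1,q-1}(X)\xrightarrow{\lambda}\cdots .$$
We use the same notation in singular cohomology, and for $Y^+\to X^+$.

## 3. The orthogonal group over an arbitrary field

In this section the coefficients are $\mathbb Z/2$. For $k=\mathbb C$, the following proposition is due to Yagita [Ya, Theorem 8.1]. We use the stratification of Molina Rojas–Vistoli [MV] and Yagita, together with a direct computation of its boundary map that works over any field.

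**Proposition 5.** *Restriction to the diagonal subgroup $\mu_2^m$ is an isomorphism $H^{*,*}(BO_m)\to\Gamma_m$.*

*Proof.* The image consists of invariants, since permuting orthogonal summands gives an isomorphic form. The cases $m=0,1$ are clear. Let $m\ge2$ and assume the result for smaller ranks.

Let $E^\times$ be the complement of the zero section in the universal bundle over $BO_m$. It classifies triples $(E,b,x)$ with $x$ a nowhere vanishing section. The function $t=b(x,x)$ is smooth on $E^\times$. Let $Z$ be its zero locus.

The complement of $Z$ is $\mathbb G_m\times BO_{m-1}$, via $(t,V)\mapsto\langle t\rangle\perp V$. By Witt's theorem, $Z$ is the classifying stack of the stabilizer $\mathbb G_a^{m-2}\rtimes O_{m-2}$ of a nonzero isotropic vector. By (F1), (F2) and induction, the localization boundary is therefore a map
$$\partial:\Gamma_{m-1}\oplus\{t\}\Gamma_{m-1}\longrightarrow\Gamma_{m-2}.$$

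To compute it, let $\mathbb H$ be a hyperbolic plane with isotropic basis $h_1,h_2$ and $b(h_1,h_2)=1$. Consider
$$\mathbb A^1\times BO_{m-2}\to E^\times,\qquad (t,V)\mapsto\big(\mathbb H\perp V,\ h_1+\tfrac t2h_2\big).$$
This map preserves $t$, so it is transverse to $Z$. At $t=0$ it induces the identification $H^{*,*}(Z)=\Gamma_{m-2}$. For $t\neq0$, the orthogonal complement of the marked vector is $\langle-t\rangle\perp V$. Hence $\partial$ is given by the following rule: substitute $(\{-t\},0)$ for one pair $(u_i,v_i)$, and take the coefficient of $\{t\}$.

Since $\{t\}\{-t\}=0$, we get $\partial(\{t\}g)=g|_{u_i=v_i=0}$. Thus $\partial$ is surjective, and restriction to the open stratum identifies $H^{*,*}(E^\times)$ with $\ker\partial$.

Let $\phi:\Gamma_m\to\Gamma_{m-1}\oplus\{t\}\Gamma_{m-1}$ be the substitution $(u_1,v_1)=(\{t\},0)$. A symmetric element divisible by $v_1$ is divisible by $c_m=v_1\cdots v_m$. Hence $\ker\phi=c_m\Gamma_m$.

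We also have $\partial\phi=0$. Indeed, after setting $v_1=v_2=0$, a symmetric element has the form $f_0+(u_1+u_2)f_1+u_1u_2f_2$ with $f_i\in\Gamma_{m-2}$. Substituting $u_1=\{t\}$ and $u_2=\{-t\}$ gives $f_0+\rho f_1$, which has no $\{t\}$ term.

The Gysin sequence of $E$ now gives a commutative diagram with exact rows:
$$\begin{array}{ccccccccc}
&&H^{*-2m,q-m}(BO_m)&\xrightarrow{c_m}&H^{*,q}(BO_m)&\to&(\ker\partial)^{*,q}\\
&&\downarrow&&\downarrow&&\Vert\\
0&\to&\Gamma_m^{*-2m,q-m}&\xrightarrow{c_m}&\Gamma_m^{*,q}&\xrightarrow{\phi}&(\ker\partial)^{*,q}.
\end{array}$$
Use induction on the weight $q$, starting from negative weights. The left vertical map is then bijective in all degrees, so $c_m$ acts injectively on $H^{*,q-m}(BO_m)$. By the Gysin sequence, the top row is short exact. Hence so is the bottom row, and the middle vertical map is bijective. ∎

Thus $H^{*,*}(Y)=C$. As in [HN], we have
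$$s=\pi^*d. \tag{9}$$
To see this, pull the Gysin sequence back along $\pi$ and use $Y\times_XY\cong\mathbb G_m\times Y$. By (F2), $\pi^*d(f)$ is the coefficient of $\{t\}$ in the class $f(E,tb)$. Scaling a diagonal form by $t$ replaces $u_i$ by $u_i+\{t\}$ and fixes $v_i$. Expanding with $\{t\}^2=\rho\{t\}$ gives (1).

It follows that $s^2=0$. Also $s\beta=\beta s$, because $\beta\{t\}=0$.

**The topological case.** In singular cohomology, $C$ is classically the ring of symmetric polynomials in degree one classes $u_1,\dots,u_{2n}$, with $w_j=e_j(u)$. This is the description above with $M=\mathbb F_2$, $\tau=1$, $\rho=0$ and $v_i=u_i^2$. The operator (9) is $\sum\partial/\partial u_i$, which sends $w_j$ to $(2n-j+1)w_{j-1}$, as in §1. The arguments of §4 and §5.1–5.3 apply in both settings. In the topological one, take $M_{\mathbb Z}=\mathbb Z$ and induct on degree instead of weight.

## 4. The two differentials

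Call a square-zero operator *acyclic* if its kernel equals its image. The next lemma is a form of the Adams–Margolis freeness criterion [AM].

**Lemma 6.** *Let $F$ be a graded $\mathbb F_2$-vector space that is bounded below. Let $s,\beta$ be commuting acyclic operators on $F$, with $\deg s=-1$ and $\deg\beta\in\{0,1\}$. Then $\beta$ is acyclic on $sF$, and $\ker(\beta s)=sF+\beta F$.*

*Proof.* Consider the exact sequence of $\beta$-complexes $0\to sF\to F\xrightarrow{s}sF\to0$. Its connecting map is an automorphism of $H(sF,\beta)$ of positive degree. Since the grading is bounded below, $H(sF,\beta)=0$.

If $\beta sf=0$, it follows that $sf=\beta sg$ for some $g$. Then $f-\beta g\in\ker s=sF$. The reverse inclusion is clear. ∎

Say that the monomial $u_i^\varepsilon v_i^j$, with $\varepsilon\in\{0,1\}$, has *type* $2j+\varepsilon$. Let $\alpha=(\alpha_0,\alpha_1,\dots)$ be a sequence of nonnegative integers with sum $2n$. Let $m_\alpha$ be the sum of the monomials $\prod_i u_i^{\varepsilon_i}v_i^{j_i}$ having exactly $\alpha_r$ factors of type $r$, for every $r$.

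The $m_\alpha$ form an $M$-basis of $C$. Let $C_0$ be their $\mathbb F_2$-span, so that $C=M\otimes C_0$. We regard $R$ as a subspace of $C_0$ by $c_j=e_j(v)$. Let $s_1$ be the part of (1) with $|J|=1$. Both $s_1$ and $\beta$ preserve $C_0$. They commute and have square zero.

**Lemma 7.** *The operators $s_1$ and $\beta$ are acyclic on $C_0/R$. The operators $s$ and $\beta$ are acyclic on $C/(M\otimes R)$.*

*Proof.* Write $\epsilon_r$ for the $r$-th unit sequence. Counting how often each monomial arises gives
$$s_1m_\alpha=\sum_j(\alpha_{2j}+1)\,m_{\alpha+\epsilon_{2j}-\epsilon_{2j+1}},\qquad 
\beta m_\alpha=\sum_j(\alpha_{2j+2}+1)\,m_{\alpha+\epsilon_{2j+2}-\epsilon_{2j+1}} .$$
Terms with a negative entry are zero.

Let $\mathcal K$ be the complex with basis $(a,b)\in\mathbb N^2$ and differential $(a,b)\mapsto(a+1)\cdot(a+1,b-1)$. Its homology has as a basis the $(a,0)$ with $a$ even.

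Both differentials preserve $\sum\alpha_r$. If we drop the condition on this sum, the $s_1$-complex is a tensor product of copies of $\mathcal K$, one for each pair $(\alpha_{2j},\alpha_{2j+1})$. The $\beta$-complex is the tensor product of copies of $\mathcal K$ for the pairs $(\alpha_{2j+2},\alpha_{2j+1})$ and of one factor with zero differential recording $\alpha_0$. These infinite tensor products are direct limits of finite ones.

Apply the Künneth formula and impose $\sum\alpha_r=2n$. In both cases, the homology of $C_0$ has as a basis the $m_\alpha$ such that
$$\alpha_{2j+1}=0\quad\text{and}\quad\alpha_{2j}\text{ is even},\qquad\text{for all }j\geq 0.$$
These elements lie in $\mathbb F_2[c_1,\dots,c_{2n}]$, and both differentials are linear over this ring. For odd $r$,
$$c_r=s_1m_{(2n-r-1,1,r,0,\dots)}=\beta m_{(2n-r,1,r-1,0,\dots)} . \tag{10}$$
So $R$ surjects onto both homologies.

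The basis elements of degree $2l$ in the $v_i$ correspond, by halving $\alpha$, to partitions of $l$ with at most $n$ parts. Their number is the dimension of $R$ in that degree. Hence $R$ maps isomorphically onto both homologies. This proves the first assertion.

The Künneth formula now shows that $\beta$ is acyclic on $M\otimes(C_0/R)$. For $s$, grade this module by the number of $u$'s, which lies between $0$ and $2n$. The operator $s_1$ lowers this number by one, and $s-s_1$ lowers it by at least two. If $sf=0$, the top component of $f$ is an $s_1$-cycle, hence equals $s_1g$ with $g$ homogeneous for this grading. Then $f-sg$ is an $s$-cycle with lower top component. Induction finishes the proof. ∎

Since $s$ vanishes on $M\otimes R$, Lemma 7 gives
$$\ker s=(M\otimes R)\oplus sC. \tag{11}$$
Thus $sC$ maps isomorphically onto $sF$, where $F=C/(M\otimes R)$. Apply Lemma 6 to $F$, graded by weight (by degree in the topological case). We obtain
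$$\beta\text{ is acyclic on }sC,\qquad \ker D=M\otimes R+sC+\beta C. \tag{12}$$

## 5. Proofs of Theorems 1 and 2

### 5.1. Splitting off the polynomial part

Let $T\subset GO_{2n}$ be the split maximal torus, and let $A$ be $\mathbb Z$ or $\mathbb Z/2$. Then
$$H^{*,*}(BT;A)=H^{*,*}(k;A)[\lambda,x_1,\dots,x_n],$$
and the Chern roots of $E$ are the $x_i$ and the $\lambda-x_i$. The Weyl group $W$ is generated by $S_n$ and the involutions $\sigma_i:x_i\mapsto\lambda-x_i$.

Put $z_i=x_i(\lambda-x_i)$. Then $c(E)=\prod_i(1+\lambda+z_i)$ on $BT$. So the classes $q_j$ defined by (3) restrict to $e_j(z)$, and $P=\mathbb Z[\lambda,q_1,\dots,q_n]$.

A polynomial can be written uniquely as $f+x_ig$, where $f,g$ involve $x_i$ only through $z_i$. It is $\sigma_i$-invariant exactly when $(\lambda-2x_i)g=0$. This forces $g=0$, since $\lambda-2x_i$ is monic in $\lambda$. Doing this for every $i$ and then taking $S_n$-invariants gives
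$$H^{*,*}(BT;A)^W=H^{*,*}(k;A)\otimes P .$$
Consequently
$$H^{*,*}(X;A)=\big(H^{*,*}(k;A)\otimes P\big)\oplus K(A), \tag{13}$$
where the ideal $K(A)$ is the kernel of restriction to $BT$. Reduction mod 2 and $\delta$ preserve both summands.

We also have
$$2^nK(\mathbb Z)=0. \tag{14}$$
Indeed, by (F1), the bundle of complete isotropic flags in $E$ has the same cohomology as $BT$. It is a tower of $n$ smooth quadric bundles over $X$. For a quadric bundle $p$ of relative dimension $r$ with hyperplane class $h$, we have $p_*(h^rp^*f)=2f$. Applying this $n$ times gives (14).

### 5.2. Coefficients $\mathbb Z/2$

This step follows the Gysin argument of [HN]. By (9) and (11),
$$\ker s=\pi^*(M\otimes P+\operatorname{im}d)\subset\operatorname{im}\pi^*=\ker d\subset\ker s .$$
So all these groups are equal. Since $\ker s=\ker d$, the map $\pi^*$ sends $\operatorname{im}d$ isomorphically onto $sC$.

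Put $H=H^{*,*}(X;\mathbb Z/2)$. Since $\ker\pi^*=\lambda H$, the displayed equalities give $H=M\otimes P+\operatorname{im}d+\lambda H$. We have $\lambda\operatorname{im}d=0$, so induction on the weight gives $H=M\otimes P+\operatorname{im}d$.

Finally, $\lambda$ is not a zero divisor on $BT$, so $\operatorname{im}d\subset K(\mathbb Z/2)$. Comparing with (13), we get
$$K(\mathbb Z/2)=\operatorname{im}d\xrightarrow[\ \pi^*\ ]{\ \cong\ }sC. \tag{15}$$

### 5.3. Integral coefficients

By (13), the Bockstein sequence restricts to an exact sequence
$$\cdots\to K(\mathbb Z)\xrightarrow{2}K(\mathbb Z)\to K(\mathbb Z/2)\xrightarrow{\delta}K(\mathbb Z)\xrightarrow{2}\cdots .$$
By (12) and (15), $\beta$ is acyclic on $K(\mathbb Z/2)$.

Suppose that $h\in K(\mathbb Z)$ and $4h=0$. Then $2h=\delta f$ for some $f\in K(\mathbb Z/2)$. Reducing mod 2 gives $\beta f=0$. Hence $f=\beta g$, and $2h=\delta\beta g=0$. Together with (14), this proves $2K(\mathbb Z)=0$.

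Therefore reduction mod 2 is injective on $K(\mathbb Z)$, and $K(\mathbb Z)=\delta K(\mathbb Z/2)$. So $\kappa$ maps $K(\mathbb Z)$ isomorphically onto $\beta sC=DC$.

Each $K(A)$ is an ideal on which the ring homomorphism $\kappa$ is injective. This gives the product formula. We have proved both ring isomorphisms of Theorem 2 and, in the topological setting, the first paragraph of Theorem 1.

### 5.4. The additive statement in Theorem 2

Choose orbit sums $g_\gamma$ such that the $\beta s_1g_\gamma$ form a basis of $\beta s_1(C_0/R)$. By Lemmas 6 and 7, the elements $s_1g_\gamma,\ \beta s_1g_\gamma$ form a basis of $s_1(C_0/R)$. Together with the $g_\gamma$ and $\beta g_\gamma$, they form a basis of $C_0/R$.

By triangularity in the number of $u$'s, the elements $g_\gamma,\ \beta g_\gamma,\ sg_\gamma,\ Dg_\gamma$ form an $M$-basis of $C/(M\otimes R)$. Hence the $sg_\gamma$ and $Dg_\gamma$ form an $M$-basis of $sC$. The map
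$$\bigoplus_\gamma M\to DC,\qquad(\mu_\gamma)\mapsto\sum_\gamma\beta(\mu_\gamma\, sg_\gamma)=\sum_\gamma\big(\beta(\mu_\gamma)\,sg_\gamma+\mu_\gamma Dg_\gamma\big)$$
is therefore injective. It is surjective because $\beta(\mu\,Dg)=\beta(\beta(\mu)\,sg)$.

The expression in large parentheses in (2) is the Poincaré series of $C_0/R$; the $r$-th term of the sum counts orbit sums with $r$ factors $u_i$. Relative to $Dg_\gamma$, the four basis elements attached to $\gamma$ contribute $(1+\xi^{-1})(1+\xi\zeta)$. Dividing gives (2). Theorem 2 is proved. ∎

### 5.5. The presentation in Theorem 1

A direct calculation gives $D(w_{2a}w_{2b})=w_{2a-1}w_{2b+1}+w_{2a+1}w_{2b-1}$. The sum $Dg_{ij}$ therefore telescopes:
$$Dg_{ij}=w_{2i-1}w_{2j-1}. \tag{16}$$
The operators $s,\beta,D$ are linear over squares. Also $D(f\,Dg)=Df\,Dg$, since $s$ and $\beta$ kill $Dg$.

Let $\mathcal A$ be the algebra presented in Theorem 1. Send $\theta_I$ and $o_i$ to the torsion classes whose $\kappa$-images are $Dw_I$ and $w_{2i-1}^2$. Then $[f]$ goes to the torsion class with $\kappa$-image $Df$. By the identities above, all the relations hold. We obtain a surjection $\mathcal A\to P\oplus DC$.

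In $\mathcal A$, the set $[C]$ is an ideal containing every $o_i$ and $\theta_I$. Hence $\mathcal A=P+[C]$. The relations also show that $[\,\cdot\,]$ vanishes on $R+sC+\beta C$, which equals $\ker D$ by (12). So the surjection is injective. ∎

## 6. Proof of Theorem 3

Put $H=H^*(X^+;\mathbb Z)$. We use the classical description [Br, Fe]
$$H^*(Y^+;\mathbb Z)=P_0\oplus P_0\,e\oplus\delta C^+ .$$
Here $\delta C^+$ is the torsion subgroup, and reduction mod 2 is injective on it. In particular, reduction mod 2 is injective in odd degrees. The Euler class $e$ reduces to $w_{2n}$. We choose its sign so that it restricts to $x_1\cdots x_n$ on the maximal torus of $SO_{2n}$, where $\lambda=0$.

The Weyl group $W^+$ of $GSO_{2n}$ is generated by $S_n$ and the products of an even number of the $\sigma_i$. Put $\Delta=\prod_i(2x_i-\lambda)$. By naturality, (9) holds on $C^+$.

### Step 1. The kernel of $D$

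On $C^+$, both $s$ and $\beta$ kill the odd generators. On even generators,
$$sw_{2i}=w_{2i-1},\qquad \beta w_{2i}=w_{2i+1},\qquad\text{with } w_1=w_{2n+1}=0.$$
The derivation $b\,\partial/\partial a$ on $\mathbb F_2[a,b]$ has homology $\mathbb F_2[a^2]$. By the Künneth formula,
$$H(C^+,s)=R\oplus Rw_2,\qquad H(C^+,\beta)=R\oplus Rw_{2n}. \tag{17}$$

Let $N\subset C^+$ be the free $R$-module on $1,w_2,w_3,\dots,w_{2n}$. It is stable under $s$ and $\beta$. By (17), its inclusion is a quasi-isomorphism for both. Moreover $DN=0$. Lemma 6 applied to $C^+/N$ gives
$$\ker D=N+sC^++\beta C^+. \tag{18}$$

### Step 2. The class $y$

The class constructed here is the analogue for similitudes of the Edidin–Graham class [EG1].

Let $p:BT\to X^+$ be the flag bundle. The Borel–Hirzebruch formula [BH, §20] says that
$$p^*p_*F=\sum_{w\in W^+}w(F/\Pi),$$
where $\Pi$ is, up to a fixed sign, the product of the positive roots. In our case
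$$\Pi=\pm\prod_{i<j}(x_i-x_j)(x_i+x_j-\lambda)=\pm\prod_{i<j}(z_i-z_j).$$
Choose the sign of $\psi=\pm z_1^{n-1}z_2^{n-2}\cdots z_{n-1}$ so that $\sum_{w\in S_n}w(\psi/\Pi)=1$. Then $p_*\psi=2^{n-1}$. Define
$$y=p_*(\psi\,x_1\cdots x_n).$$
The formula gives
$$p^*y=\sum_{|J|\text{ even}}\ \prod_{i\notin J}x_i\prod_{i\in J}(\lambda-x_i)=\frac{\lambda^n+\Delta}{2}. \tag{19}$$

We record three consequences.

* Base change to $Y^+$ and the projection formula give $\pi^*y=2^{n-1}e$.
* Since $H^*(BT;\mathbb Z)$ is torsion-free, the projection formula shows that $y$ annihilates all torsion in $H$.
* Since $\sigma_1$ fixes $P$ and negates $\Delta$, the classes $1$ and $p^*y$ are linearly independent over $P$. So $P\oplus Py$ embeds in $H$ and meets the torsion trivially.

### Step 3. A divisibility obstruction

**Lemma 8.** *Let $f,g\in P_0$, and let $\eta\in H^*(Y^+;\mathbb Z)$ be torsion. If $f+ge+\eta\in\operatorname{im}\pi^*$, then $g\in2^{n-1}P_0$.*

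*Proof.* Let $F\in\mathbb Z[\lambda,x_1,\dots,x_n]$ be the restriction to $BT$ of a preimage. It is $W^+$-invariant, so $F-\sigma_iF$ does not depend on $i$. This difference is divisible by $2x_i-\lambda$ for every $i$. These are pairwise nonassociate primes, so it is divisible by $\Delta$.

Setting $\lambda=0$ shows that $2g\,x_1\cdots x_n$ is divisible by $2^nx_1\cdots x_n$. So $2^{n-1}$ divides $g$ in $\mathbb Z[x_1,\dots,x_n]$. It then also divides $g$ in $P_0=\mathbb Z[x_1^2,\dots,x_n^2]^{S_n}$. ∎

### Step 4. The classes $a_i$

**Lemma 9.** *Suppose that $a'\in H^{m+1}$ and $f\in(C^+)^m$ satisfy $\pi^*a'=\delta f$. Then there is $a\in H^{m-1}$ with $\lambda a=2a'$ whose reduction mod 2 is $df$.*

*Proof.* Replace $Y^+$ by the circle bundle of $L$, and let $\mathbb D\simeq X^+$ be the disc bundle. Write $\partial$ for the coboundary on integral cochains.

Choose an integral cochain $\chi$ on $Y^+$ lifting a cocycle that represents $f$. Then $\frac12\partial\chi$ represents $\delta f$. Restriction of cochains from $\mathbb D$ to $Y^+$ is surjective. So we can extend $\chi$ to a cochain $\tilde\chi$ on $\mathbb D$, and represent $a'$ by a cocycle $\alpha$ with $\alpha|_{Y^+}=\frac12\partial\chi$.

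Then $2\alpha-\partial\tilde\chi$ is a cocycle of the pair $(\mathbb D,Y^+)$. Its image in $H^{m+1}(\mathbb D;\mathbb Z)$ is $2a'$. Its reduction mod 2 represents the image of $f$ under the connecting map of the pair. Let $a$ correspond to it under the Thom isomorphism. ∎

Put $a_n=d(e)$. Then $\lambda a_n=0$ and $\kappa(a_n)=sw_{2n}=w_{2n-1}$.

Suppose that $a_{i+1}$ has been constructed with $\kappa(a_{i+1})=w_{2i+1}$, where $1\le i<n$. Then $\pi^*a_{i+1}=\delta w_{2i}$, since both classes have odd degree and the same reduction. Lemma 9 gives a class $a_i$ with $\lambda a_i=2a_{i+1}$ and $\kappa(a_i)=sw_{2i}=w_{2i-1}$.

The last class $a_1$ lies in $H^1$, which is zero because $X^+$ is simply connected. This proves (5). It follows that
$$2^{i-1}a_i=\lambda^{i-1}a_1=0,\qquad \lambda^{n-i}a_i=2^{n-i}a_n,\qquad\lambda^{n-i+1}a_i=0. \tag{20}$$

### Step 5. The ideal $\mathfrak t$

Define $\Theta=d\delta:C^+\to H$, and let $\mathfrak t=\operatorname{im}\Theta$. We have $2\Theta=\lambda\Theta=0$ and $\kappa\Theta=D$. The projection formula gives
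$$h\,\Theta(f)=\Theta(\kappa(h)f)\qquad(h\in H). \tag{21}$$
So $\mathfrak t$ is an ideal.

Put $H'=\sum_{i=2}^nP_0a_i+\mathfrak t$. By (5) and (20), this is a $P$-submodule of $H$ consisting of torsion elements. We claim that
$$\delta(\ker D)\subset\pi^*H'. \tag{22}$$
We check this on the three summands in (18).

* The map $\delta$ kills $1$, $w_{2n}$ and the odd generators. It sends $w_{2i}$ to $\pi^*a_{i+1}$ for $i<n$, and it is $P_0$-linear. This handles $N$.
* We have $\delta(sf)=\pi^*\Theta(f)$, since both classes are torsion with reduction $Df$.
* We have $\delta\beta=0$.

Applying $d$ to (22) gives $\ker D\subset\ker\Theta$. Hence $\kappa:\mathfrak t\to DC^+$ is an isomorphism.

### Step 6. The decomposition (4)

*Generation.* Let $h\in H$. By Lemma 8 and the equality $\pi^*y=2^{n-1}e$, we can subtract an element of $P+Py$ so that $\pi^*h$ becomes torsion, say $\pi^*h=\delta f$. Then $\Theta f=d\pi^*h=0$, so $Df=0$. By (22), $\pi^*h\in\pi^*H'$.

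Thus $H=P+Py+H'+\lambda H$. Induction on the degree gives $H=P+Py+H'$. By Step 2, $H=P\oplus Py\oplus H'$, and $H'$ is the torsion subgroup.

*Independence.* Suppose that
$$\sum_{j=2}^ng_ja_j+\Theta(f)=0,\qquad g_j\in P_0 .$$
We must show that $g_j\in2^{j-1}P_0$ for every $j$. If this fails, let $i$ be the least index at which it fails. The terms with $j<i$ vanish by (20).

Multiply the relation by $\lambda^{n-i}$. This kills the terms with $j>i$, and it kills $\Theta(f)$ if $i<n$. Using (20) and $a_n=d(e)$, we obtain
$$d\big(2^{n-i}g_i\,e+\eta\big)=0,$$
where $\eta=\delta f$ if $i=n$, and $\eta=0$ otherwise. By exactness of the Gysin sequence and Lemma 8, $2^{n-i}g_i\in2^{n-1}P_0$. So $g_i\in 2^{i-1}P_0$, a contradiction. This proves (4).

### Step 7. Products

By (4), every torsion class of even degree lies in $\mathfrak t$. It is therefore killed by 2 and detected by $\kappa$. Every class of odd degree is torsion, so the graded-commutative ring $H$ is commutative.

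In particular, (16) gives $a_ia_j=\Theta(g_{ij})$. Put $\theta_I=\Theta(w_I)$. By (21), $[f]$ evaluates to $\Theta(f)$. The relations $ya_i=0$ were proved in Step 2. All the other relations in (7) and (8) are identities in $\mathfrak t$, and they follow by applying $\kappa$.

To prove (6), note that
$$\Delta^2=\prod_i(\lambda^2-4z_i)=\sum_{j=0}^n(-4)^j\lambda^{2n-2j}e_j(z).$$
By (19), relation (6) holds after restriction to $BT$. The difference of its two sides is therefore a torsion class of even degree. Since $n\geq2$, the map $\kappa$ kills $y$, $\lambda$ and $4^{n-1}q_n$. So it kills this difference, and (6) holds.

Let $\mathcal A^+$ be the commutative $P$-algebra presented by (5)–(8). We have constructed a surjection $\mathcal A^+\to H$. The relations show that $[C^+]$ is an ideal of $\mathcal A^+$, that $2^{i-1}a_i=0$, and that
$$\mathcal A^+=P+Py+\sum_iP_0a_i+[C^+].$$
The operators $s$ and $\beta$ are linear over $\mathbb F_2[w_2^2,w_3,w_4^2,\dots,w_{2n}^2]$. So the relations also show that $[\,\cdot\,]$ vanishes on $N+sC^++\beta C^+=\ker D$. By (4), the surjection is injective. ∎

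## 7. Proof of Corollary 4

**(a)** Use coefficients $\mathbb F_2$. Since $H^1(X^+)=0$, we have $dw_2=0$. Choose $\omega$ with $\pi^*\omega=w_2$. By (17),
$$\ker s=\mathbb F_2[w_2,w_4^2,\dots,w_{2n}^2]\oplus sC^+\subset\operatorname{im}\pi^* .$$
As in §5.2, it follows that $\pi^*$ maps $\operatorname{im}d=\operatorname{Ann}(\lambda)$ isomorphically onto $sC^+$. It also follows that this ideal and the polynomials in $\lambda,\omega,c_4,c_6,\dots,c_{2n}$ span $H^*(X^+)$.

Since $\pi^*$ is injective on $\operatorname{Ann}(\lambda)$, we have $\operatorname{Ann}(\lambda)\cap(\lambda)=0$. Hence $\operatorname{Ann}(\lambda^j)=\operatorname{Ann}(\lambda)$ for all $j\ge1$.

Suppose that a nonzero polynomial $\lambda^jF$, with $\lambda\nmid F$, evaluates to an element of $\operatorname{Ann}(\lambda)$. Then $F$ does too. So $\pi^*F$ is a nonzero element of $\mathbb F_2[w_2,w_4^2,\dots,w_{2n}^2]$ lying in $sC^+$, which is impossible. This proves both algebraic independence and directness of the sum.

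**(b)** Field's theorem [Fi] implies that $CH^*(Y^+)$ embeds in $H^*(Y^+;\mathbb Z)$. Its image is spanned over $P_0$ by $1$, $2^{n-1}e$, and the nonconstant monomials in $c_3,c_5,\dots,c_{2n-1}$.

The pushforward defining $y$ makes sense in the Chow ring. In the first equality of (10) we may replace $s_1$ by $s$, because each monomial there has only one factor $u_i$. So $c_{2i-1}$ is a $\beta$-cycle in the motivic module $sC$, and it lies in $DC$ by (12). Theorem 2 therefore gives a class $o_i\in CH^{2i-1}(X)$, killed by $2$ and $\lambda$, with $\kappa(o_i)=c_{2i-1}$.

For $i\ge2$, the cycle class of $o_i$ on $X^+$ is torsion of even degree with $\kappa$-image $w_{2i-1}^2$. So it equals $a_i^2$, and it restricts to $c_{2i-1}$ on $Y^+$.

Localization gives $CH^*(X^+)/(\lambda)=CH^*(Y^+)$. By induction on the degree, $CH^*(X^+)$ is spanned over $P$ by $1$, $y$, and the nonconstant monomials in $o_2,\dots,o_n$.

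These monomials are killed by $2$ and $\lambda$. Their cycle classes are linearly independent over $R=P/(2,\lambda)$, as one sees by applying $\kappa$. Together with (4), this shows that the cycle map is injective. The stated relations therefore hold in the Chow ring. They reduce every polynomial to the normal form just described, so they are complete. ∎
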